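\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{paso}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ku}{\Bbbk}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\D}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\qt}{\widetilde q}
\newcommand{\Vt}{\widetilde V}
\newcommand{\toba}{\mathscr B}
\newcommand{\ghost}{\mathscr G}
\newcommand{\ot}{\otimes}
\newcommand{\GK}{\operatorname{GKdim}}
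\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ydG}{{}^{\ku\Gamma}_{\ku\Gamma}\mathcal{YD}}
\newcommand{\ed}[1]{\,\overset{#1}{\rule[0.5ex]{2em}{0.4pt}}\,}
\newcommand{\bl}[1]{\overset{#1}{\bullet}}
\newcommand{\wh}[1]{\overset{#1}{\circ}}

\begin{document}

\title[Infinite sums of blocks and points]{On the growth of Nichols algebras of infinite sums of blocks and points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, independent of the finite rank case, of the classification of the connected infinite sums of blocks and points whose Nichols algebras have finite Gelfand-Kirillov dimension. The list of Andruskiewitsch, Angiono and Heckenberger turns out to be incomplete, and we supply the missing cases.
\end{abstract}

\maketitle

\section{Introduction}

Nichols algebras over abelian groups are a basic ingredient in the classification of pointed Hopf algebras with finite Gelfand-Kirillov dimension, $\GK$ for short. In diagonal type, finite $\GK$ is equivalent to finiteness of the root system \cite{AG}, and the finite root systems are listed in \cite{H2}. The next case, that of direct sums of Jordan blocks and points, is the subject of the memoir \cite{AAH1}.

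Fix an algebraically closed field $\ku$ of characteristic $0$. Let $V$ be a connected sum of infinitely many blocks and points, with at least one block; see \S\ref{subsec:class}. The main result of \cite{AAH2}, Theorem 5.5, asserts that $\GK\toba(V)<\infty$ if and only if the flourished graph of $V$ is \emph{admissible}. It is deduced there from the main theorem of \cite{AAH1}, assuming the result of \cite{AG}, which was then a conjecture. We know of no other proof.

\emph{That theorem is false as stated.} Admissibility is sufficient but not necessary, for two reasons. First, it forbids edges between blocks, whereas the blocks may form any Dynkin diagram of finite type (Example \ref{exa:A2}). Second, one diagram is missing from the tables (Example \ref{exa:missing}). Our main result, Theorem \ref{thm:main}, is the correct classification under the same hypotheses. The original statement follows in all cases where it is true, see Corollary \ref{cor:original}.

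\medbreak
The proof uses no result of \cite{AAH1} or \cite{AAH2}, and no presentation by generators and relations. It has three ingredients.

\begin{itemize}[leftmargin=*]
\item A block behaves like two indistinguishable vertices of a diagram of diagonal type, which we call \emph{twins}. One short list of the diagrams with twins (Proposition \ref{prop:twins}) accounts for all the sporadic cases.

\item $\toba(V)$ has the Hilbert series of a Nichols algebra of diagonal type (Lemma \ref{lem:model}). Together with the list, this shows that in infinite rank every interaction with a block is weak (Proposition \ref{prop:weak}).

\item For weak interactions, a single formula in the shuffle algebra shows that the blocks define a contragredient Lie superalgebra and that each point generates a simple module over it (Proposition \ref{prop:L}). This treats all blocks and points at once.
\end{itemize}

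The results we import are recalled in \S\ref{sec:prelim} and \S\ref{subsec:arithmetic}. Several ideas are borrowed too. Splitting off a block to reach diagonal type, and filtering a block to produce new primitive elements, are the main methods of \cite{AAH1}. Lemma \ref{lem:model} iterates the second one; compare also \cite{GH}. Shuffles and the growth estimate by ordered monomials go back to \cite{R}, and the use of root subsystems follows \cite{H2}. The link between the Jordan plane and $\mathfrak{sl}_2$ appears in \cite{AP}. The deformation in Proposition \ref{prop:blocks} is modelled on the contractions of quantum groups in \cite{CGST}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
We write $\G_\infty$ for the group of roots of unity in $\ku$ and $\G'_3$ for the set of those of order $3$. The letter $\omega$ stands for either element of $\G_3'$.

The dimension of $\toba^n(V)$ is the rank of the quantum symmetrizer on $V^{\ot n}$. If $\dim V<\infty$, then $\GK\toba(V)=\limsup_n\log_n\dim\toba^{\le n}(V)$. If $V$ is a directed union of braided subspaces $W$, then $\GK\toba(V)=\sup_W\GK\toba(W)$, by the definition of $\GK$. If $c^2=\id$ on $U\ot W$, then $\toba(U\oplus W)\simeq\toba(U)\ot\toba(W)$ as graded vector spaces \cite{G}. We shall use twice that the number of partitions of $n$ into distinct parts is not bounded by a polynomial.

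\subsection{Shuffles and splitting}
Let $\Gamma$ be an abelian group and $V\in\ydG$. We view $\toba(V)$ as the subalgebra generated by $V$ of the quantum shuffle algebra $T^c(V)$ \cite{R}. Tensors are written as words, the product is denoted by $*$, and the coproduct is deconcatenation. Let $g_w\in\Gamma$ be the degree of a homogeneous element $w$. For a letter $v$ and a word $w$,
\[
v*w=\sum_{w=w'w''}(g_vw')\,v\,w'',\qquad w*v=\sum_{w=w'w''}w'\,(g_{w''}v)\,w''.
\]
Hence the braided commutator $(\ad v)w=v*w-(g_vw)*v$ is
\begin{equation}\label{eq:ad}
(\ad v)w=\sum_{w=w'w''}(g_vw')\bigl(v\,w''-(g_{w''}v)(g_vw'')\bigr).
\end{equation}

Let $V=U\oplus W$ in $\ydG$ and let $\pi:\toba(V)\#\ku\Gamma\to\toba(U)\#\ku\Gamma$ be the projection. Then $L=(\ad\toba(U))(W)$ is a Yetter-Drinfeld module over $\toba(U)\#\ku\Gamma$, with the adjoint action and the coaction $(\pi\ot\id)\Delta$. By \cite[Proposition 8.6]{HS}, the subalgebra generated by $L$ is $\toba(L)$, and multiplication is a linear isomorphism
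\begin{equation}\label{eq:split}
\toba(L)\ot\toba(U)\simeq\toba(V).
\end{equation}

\subsection{Contragredient Lie superalgebras}\label{subsec:kac}
Let $J=J_+\sqcup J_-$ be a finite set and let $C\in\ku^{J\times J}$ satisfy $C_{jj}=2$. Let $\widetilde\g$ be the Lie superalgebra with generators $e_j,f_j,h_j$, where $e_j,f_j$ are odd exactly for $j\in J_-$, and relations
\begin{equation}\label{eq:chevalley}
\begin{aligned}
{}[e_j,f_k]&=\delta_{jk}h_j, &\qquad [h_j,h_k]&=0,\\
[h_j,e_k]&=C_{jk}e_k, & [h_j,f_k]&=-C_{jk}f_k.
\end{aligned}
\end{equation}
Let $\g$ be its quotient by the largest $\Z^J$-graded ideal meeting the span of the $h_j$ trivially, and let $\mathfrak n\subset\g$ be generated by the $e_j$. For $\lambda\in\ku^J$, let $L(\lambda)$ be the simple graded $\widetilde\g$-module generated by a vector $v$ with $f_jv=0$ and $h_jv=\lambda_jv$. It is a $\g$-module. The following facts are classical \cite{K1,K2}.

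\begin{enumerate}[leftmargin=*,label=\rm(K\arabic*)]
\item\label{K1} $\dim\mathfrak n<\infty$ if and only if $C$ is a Cartan matrix of finite type whose rows indexed by $J_-$ are even. Then $\g$ has one simple summand for each component of $C$. This summand is some $\mathfrak{osp}(1|2n)$ if the component meets $J_-$, and a Lie algebra otherwise.

\item\label{K2} In that case, $\dim L(\lambda)<\infty$ if and only if $-\lambda_j\in\N_0$ for $j\in J_+$ and $-\lambda_j\in2\N_0$ for $j\in J_-$.
\end{enumerate}

\section{Diagonal type}

\subsection{Arithmetic diagrams}\label{subsec:arithmetic}
Let $W$ be of diagonal type with matrix $(p_{rs})$. Its \emph{diagram} has a vertex $r$ labelled $p_{rr}$ for each basis vector, and an edge labelled $p_{rs}p_{sr}$ between $r\neq s$ whenever this scalar is not $1$.

Suppose that $\theta=\dim W<\infty$. We identify the vertices with the canonical basis of $\Z^\theta$ and extend $(p_{rs})$ to a bicharacter $\bp$. Thus any family in $\Z^\theta$ has a diagram, with labels $\bp(\beta,\beta)$ and edges $\bp(\beta,\gamma)\bp(\gamma,\beta)$. The diagram of $W$ is \emph{arithmetic} if the root system of $\toba(W)$ is finite.

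\begin{enumerate}[leftmargin=*,label=\rm(D\arabic*)]
\item\label{D1} $\GK\toba(W)<\infty$ if and only if the diagram is arithmetic \cite{AG}. Then there is one PBW generator for each positive root, and $\GK\toba(W)$ is the number of positive roots whose label is not in $\G_\infty-\{1\}$ \cite{H1}.

\item\label{D2} A diagram of Cartan type is arithmetic if and only if its Cartan matrix is of finite type, and then its roots are those of this matrix \cite{H1}.
\end{enumerate}
Arithmetic diagrams have the following properties.
\begin{enumerate}[leftmargin=*,label=\rm(D\arabic*),start=3]
\item\label{D3} They contain no $4$-cycle, with or without chords \cite[\S4]{H2}.

\item\label{D4} For $r\ne s$ there is a least $m=m_{rs}\in\N_0$ with $(m+1)_{p_{rr}}(1-p_{rr}^mp_{rs}p_{sr})=0$. In particular, a vertex labelled $1$ is isolated. The vector $s+kr$ is a root exactly for $0\le k\le m_{rs}$. The \emph{reflection} at $r$ replaces $r$ by $-r$ and each $s\ne r$ by $s+m_{rs}r$; it changes the sign of no root but $\pm r$. Iterated reflections produce the \emph{bases}. The diagram of any base is arithmetic, with the same roots, and it is connected if the original one is. See \cite{H1} and \cite[\S2]{CH}.

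\item\label{D5} Let $\beta_1,\dots,\beta_k$ be linearly independent positive roots such that every positive root in their span is a combination of them with non-negative rational coefficients. Then they are part of a base.
\end{enumerate}
Indeed, by \cite[Theorem 2.4]{CH} there is a base for which the $\beta_l$ are positive and have the same span as $k$ simple roots. These simple roots are non-negative combinations of the $\beta_l$, so they are the $\beta_l$. Note that \ref{D5} applies whenever each $\beta_l$ involves a vertex that the others do not.

\subsection{Twins}
Two vertices $a\ne a'$ are \emph{twins} if they have the same label $q$, the same edges to every other vertex, and $p_{aa'}p_{a'a}=q^2$. Equivalently, $\delta=a-a'$ satisfies $\bp(\delta,\delta)=1$ and $\bp(\delta,\beta)\bp(\beta,\delta)=1$ for all $\beta$. So two members of any base that differ by $\pm\delta$ are twins as well. The \emph{double} of a diagram in Table \ref{tab:twins} is obtained by replacing its black vertex by twins with the same label and edges.

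\begin{table}[ht]
\caption{Diagrams to be doubled}\label{tab:twins}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|l|l|}
\hline
$T_1$ & $\bl{\omega}$ & \\ \hline
$T_2$ & $\bl{-1}\ed{r^{-1}}\wh{r}$ & $r\ne0,\pm1$\\ \hline
$T_3$ & $\bl{\omega}\ed{\omega^2}\wh{-1}$ & \\ \hline
$T_4$ & $\bl{-1}\ed{\omega}\wh{-1}$ & \\ \hline
$T_5$ & $\bl{-1}\ed{\omega^2}\wh{-\omega^2}$ & \\ \hline
$T_6$ & $\bl{-1}\ed{\omega}\wh{\omega^2}\ed{s}\wh{s^{-1}}$ & $s\in\G_3'$\\ \hline
$T_7$ & $\bl{-1}\ed{-1}\wh{-1}\ed{-1}\wh{-1}\cdots$ & $n$ vertices, $2\le n\le\infty$\\ \hline
\end{tabular}
\end{table}

\begin{prop}\label{prop:twins}
Let $W$ be of diagonal type, of any dimension, with a connected diagram containing twins $a,a'$. Then $\GK\toba(W)<\infty$ if and only if the diagram is the double of one in Table \ref{tab:twins}, with $a,a'$ in place of the black vertex. In this case $\GK\toba(W)$ is positive for $T_2$ with $r\notin\G_\infty$, and zero otherwise.
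\end{prop}

\begin{proof}
Passing to finite connected subdiagrams, we may assume that $\dim W<\infty$. The doubles of $T_1$ and $T_7$ are of Cartan types $A_2$ and $D_{n+1}$, where $D_3=A_3$. The other doubles appear in \cite[Tables 2 and 3]{H2}. In the terminology of \cite{AA}, they are of super type $A$ for $T_2$, of type $\g(2,3)$ for $T_3,T_4,T_5$, and of type $\g(3,3)$ for $T_6$. By \ref{D4} and \ref{D5}, none of their roots has label $1$. So \ref{D1} gives the claim on $\GK$.

Conversely, assume that the diagram is arithmetic. Let $q$ be the label of the twins.

\setcounter{paso}{0}
\begin{paso}\label{st:label}
Either $q=-1$, or $q=\omega$ and every edge at $a$ is $\omega^2$.
\end{paso}

By \ref{D4}, $q\ne1$. If $q\ne-1$, then $q$ has finite order $N$, because $m_{aa'}$ exists. The pair $a,a'$ is then of Cartan type with both off-diagonal entries $2-N$, so $N=3$. If now an edge from $a$ to some $b$ were not $q^{-1}$, then $b+2a$ and $b+2a'$ would be roots, and part of a base by \ref{D5}. This is impossible, since their sum is divisible by $2$.

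\begin{paso}\label{st:path}
The other vertices form a path $b_1,\dots,b_n$, and only $b_1$ is joined to the twins.
\end{paso}

By \ref{D3} the twins have at most one common neighbour $b_1$. If $b_1$ had two further neighbours $d,d'$, then $a,\,b_1+d,\,a',\,b_1+d'$ would be a $4$-cycle in a base. If it has one, say $b_2$, then replace the two vertices $b_1,b_2$ by $b_1+b_2$, using \ref{D5}, and argue by induction.

\medbreak
If $n=0$ we have $T_1$, so let $n\ge1$ and $b=b_1$. We say that $(a,a',b)$ has \emph{type} $(q,t,p)$ if $t$ is the edge from $a$ to $b$ and $p$ is the label of $b$.

Let $\rho$ be the reflection at $b$. Let $\tau$ be the composite of alternating reflections at the twins, two if $q=-1$ and three if $q=\omega$. Up to the order of the twins,
\begin{align*}
\rho(a,a',b)&=(a+mb,\ a'+mb,\ -b), & \tau(a,a',b)&=(-a,\ -a',\ b+k(a+a')),
\end{align*}
where $m=m_{ba}$, and $k=1$ if $q=-1$, $k=2$ if $q=\omega$. Both operations are involutive and produce twins again. The operation $\tau$ changes the type $(-1,t,p)$ into $(-1,t^{-1},pt^2)$ and preserves the type $(\omega,\omega^2,p)$.

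\begin{paso}\label{st:three}
The type is either $(-1,r^{-1},r)$ with $r\ne1$, or one of the exceptional types
\begin{equation}\label{eq:exceptional}
(\omega,\omega^2,-1)\overset{\rho}{\longleftrightarrow}(-1,\omega,-1)\overset{\tau}{\longleftrightarrow}(-1,\omega^2,-\omega^2).
\end{equation}
\end{paso}

Apply $\rho$ and $\tau$ alternately. The heights of the roots that are created satisfy $\eta_{l+1}=\kappa_l\eta_l-\eta_{l-1}$, with $\eta_0=-1$, $\eta_1=1$, where $\kappa_l$ is alternately the current $m$ and $2k$. If all $\kappa_l$ were at least $2$, these heights would increase strictly. So we reach a triple with $m=1$, that is, with $pt=1$ or $p=-1$.

We check that this triple is in the list. If $q=\omega$, then $p=-1$, because $(\omega,\omega^2,\omega)$ is of affine Cartan type. If $q=-1$ and $pt=1$, there is nothing to prove. If $q=p=-1$, then $\rho$ gives twins labelled $t$, so $t\in\{-1\}\cup\G_3'$ by Step \ref{st:label}.

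Finally, the list is stable under $\rho$ and $\tau$, since $\rho$ fixes the types $(-1,r^{-1},r)$ and $(-1,\omega^2,-\omega^2)$. So it contains the type we started from.

\begin{paso}\label{st:noexc}
If $n\ge2$, then no base contains a triple of exceptional type.
\end{paso}

Otherwise, by \eqref{eq:exceptional}, we may assume that $(a,a',b)$ has type $(\omega,\omega^2,-1)$. Let $u$ be the label of $b_2$ and $s$ its edge to $b$. After $\rho$, the edge between $a+b$ and $b_2+b$ is $\omega^2s$, so $s=\omega$ by Step \ref{st:path}. The triple $(a,a',b+b_2)$ has type $(\omega,\omega^2,-su)$, so $u=\omega^2$ by Step \ref{st:three}.

Now apply $\rho$ and then $\tau$. We get a vertex $d$ labelled $-\omega^2$, joined by edges $\omega^2$ to three pairwise non-adjacent vertices $d_1,d_2,d_3$ labelled $-1$. The roots $d+d_l$ are part of a base, and they form a triangle with labels $\omega$ and edges $\omega^2$. This contradicts \ref{D2}.

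\begin{paso}
If $n\ge2$, then we have the double of $T_6$ or $T_7$.
\end{paso}

By Step \ref{st:noexc}, all the triples $(a,a',b_1+\dots+b_l)$ have the same type $(-1,r^{-1},r)$. So for $l\ge2$, if $s_l$ is the edge between $b_{l-1}$ and $b_l$, then $b_l$ has label $s_l^{-1}$.

Put $d=b_1+\dots+b_{l-1}$ and reflect $(a,a',d,b_l)$ first at $a$ and then at $a+d$. We obtain $-a-d$ and its three neighbours $d$, $a+a'+d$ and $a+d+b_l$. The edges from the last one to the other two are $s_lr$ and $s_lr^{-1}$. By \ref{D3}, $s_l=r^{\pm1}$. If $r=-1$, this gives $T_7$.

Let $r\ne-1$. As $\tau$ inverts $r$ and preserves the $s_l$, we may assume that $s_2=r$. Then $\gamma=2b_1+b_2$ is a root and $(a,a',\gamma)$ has type $(-1,r^{-2},r^5)$. By Step \ref{st:noexc}, $r^3=1$.

Suppose that $n\ge3$ and put $\gamma'=b_1+b_2+b_3$. Since $m_{b_3b_2}=1$, the reflection at $b_3$ shows that in a positive root spanned by $a,a',\gamma,\gamma'$ the coefficient of $b_2$ is at least that of $b_3$. Hence \ref{D5} applies to $a,\gamma,a',\gamma'$. These form a $4$-cycle, a contradiction. So $n=2$ and we have $T_6$.
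\end{proof}

\section{Sums of blocks and points}

\subsection{The class and its graphs}\label{subsec:class}
Let $I$ be a countable set with a subset $J=J_+\sqcup J_-$. Let $V=\bigoplus_{i\in I}V_i$, where $V_j$ has a basis $x_j,y_j$ if $j\in J$ (a \emph{block}), and $V_i=\ku x_i$ if $i\notin J$ (a \emph{point}). The braiding is $c(v\ot w)=g_iw\ot v$ for $v\in V_i$, with
\begin{align*}
g_ix_h&=q_{ih}x_h, & g_iy_j&=q_{ij}(y_j+a_{ij}x_j), & i,h&\in I,\ j\in J.
\end{align*}
Here $q_{ih}\in\ku^\times$, $a_{ij}\in\ku$, and $q_{jj}=a_{jj}=\epsilon_j:=\pm1$ for $j\in J_\pm$. Thus $V\in\ydG$, where $\Gamma$ is free abelian on the $g_i$. We put $\qt_{ih}=q_{ih}q_{hi}$, and $V_F=\bigoplus_{i\in F}V_i$ for $F\subseteq I$.

Let $j\in J$ and $i\in I$. The interaction of $i$ with $j$ is \emph{weak} if $\qt_{ij}=1$. We set
\[
C_{ji}=2\epsilon_ja_{ij},\qquad C=(C_{jk})_{j,k\in J}.
\]
For $i\ne j$, the \emph{ghost} $\ghost_{ij}$ is $-C_{ji}$ if $j\in J_+$, and $-C_{ji}/2$ if $j\in J_-$.

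Two indices $r\ne s$ are \emph{joined} if $c^2\ne\id$ on $V_r\ot V_s$. The resulting graph $\D$ on $I$, decorated with the $q_{ii}$, the $\qt_{ih}$ and the ghosts, is the \emph{flourished graph} of $V$. We let $\mathcal X$ be the set of connected components of its subgraph of points.

The class studied in \cite[\S5.2]{AAH2} consists of those $V$ such that
\begin{equation}\label{eq:class}
I\text{ is infinite},\qquad J\ne\emptyset,\qquad \D\text{ is connected}.
\end{equation}
We assume \eqref{eq:class} only when we say so.

The algebra $\toba(V)$ is graded by $\N_0^{(I)}$, with $V_i$ in degree $\alpha_i$. Its Hilbert series $H_V$ for this grading determines $\GK\toba(V)$. We may \emph{twist} $V$, that is, change the $q_{ih}$ while keeping all $q_{ii}$, $\qt_{ih}$ and $a_{ij}$. This does not affect $H_V$. Indeed, the new scalars have the form $q_{ih}\sigma_{hi}\sigma_{ih}^{-1}$, and rescaling $V_{i_1}\ot\dots\ot V_{i_n}$ by $\prod_{k<l}\sigma_{i_ki_l}$ intertwines the two braid group actions.

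\subsection{A model of diagonal type}
Let $\bq$ be the bicharacter with $\bq(\alpha_i,\alpha_h)=q_{ih}$. Every $\N_0^{(I)}$-graded space carries the diagonal braiding $u\ot v\mapsto\bq(\deg u,\deg v)\,v\ot u$, which we call the $\bq$-braiding.

\begin{lemma}\label{lem:model}
There is a graded space $\Vt=\bigoplus_{\beta\ne0}\Vt_\beta$, unique up to isomorphism, whose Nichols algebra for the $\bq$-braiding has Hilbert series $H_V$. Moreover $\GK\toba(\Vt)\le\GK\toba(V)$.
\end{lemma}

\begin{proof}
Order the degrees componentwise. The dimensions are forced by the recursion
\begin{equation}\label{eq:recursion}
\dim\Vt_\beta=\dim\toba(V)_\beta-\dim\toba\Bigl(\bigoplus\nolimits_{\gamma<\beta}\Vt_\gamma\Bigr)_\beta.
\end{equation}
So it is enough to find, for each $\beta$, a graded space $Q$ with $\dim\toba(Q)_\gamma=\dim\toba(V)_\gamma$ for all $\gamma\le\beta$.

Consider the class of connected graded braided Hopf algebras $R$ with the $\bq$-braiding and Hilbert series $H_V$. It is not empty: filter $\toba(V)$ by the number of factors $y_j$ and take the associated graded. It is stable under graded duals, and under $R\mapsto\gr R=\bigoplus_nR_+^n/R_+^{n+1}$, where $R_+$ is the augmentation ideal.

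Choose $R$ in the class so that $Q=R_+/R_+^2$ has the largest possible $\sum_{\gamma\le\beta}\dim Q_\gamma$. The space $P$ of primitive elements of $\gr R$ contains $Q$ and is dual to the space of indecomposables of $(\gr R)^*$. By maximality, $P_\gamma=Q_\gamma$ for $\gamma\le\beta$. Now $\gr R$ is generated by $Q$, so it maps onto $\toba(Q)$, and an element of minimal degree in the kernel is primitive. Hence the kernel is zero in all degrees $\gamma\le\beta$.

Finally, if $W\subseteq\Vt$ is graded and finite-dimensional, then there are a finite set $F$ and $m\in\N$ such that $\dim\toba^{\le n}(W)\le\dim\toba^{\le mn}(V_F)$ for all $n$.
\end{proof}

By \eqref{eq:recursion}, the model of $V_F$ is the part of $\Vt$ with degrees supported in $F$. We identify $\Vt_{\alpha_i}$ with $V_i$; then $x_j,y_j$ are twins in the diagram of $\Vt$. We also need some vertices of height two.

\begin{enumerate}[leftmargin=*,label=\rm(M\arabic*)]
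\item\label{M1} If $j\in J_-$, then $\Vt_{2\alpha_j}\ne0$. Indeed, for $x=x_j$ and $y=y_j$,
\begin{equation}\label{eq:superjordan}
x*x=0,\qquad y*x=yx-xy,\qquad x*y+y*x=xx,
\end{equation}
so $\dim\toba^2(V_j)>1=\dim\Lambda^2V_j$.

\item\label{M2} If $r,s$ are joined and $\qt_{rs}=1$, then $\dim\Vt_{\alpha_r+\alpha_s}$ is the rank of $\id-c^2$ on $V_r\ot V_s$. It is at least $1$, and it equals $2$ if both are blocks. Indeed, $\id+c$ has rank $\dim(V_r\ot V_s)+\operatorname{rk}(\id-c^2)$ in this degree.
\end{enumerate}

\subsection{Weak interactions}\label{subsec:weak}
In this subsection we assume that all interactions with blocks are weak. After twisting, for $j\in J$ we have $q_{ij}=q_{ji}=-1$ if $i,j\in J_-$, and $q_{ij}=q_{ji}=1$ otherwise. Put
\[
U=V_J,\qquad L_i=(\ad\toba(U))(x_i)\quad(i\notin J),\qquad L=\bigoplus_{i\notin J}L_i.
\]

\begin{prop}\label{prop:L}
Let $J$ be finite.
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
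\item\label{L:module} Each $\ad x_j$, $j\in J$, vanishes on $L_i$. With $e_j=\ad y_j$, the space $L_i$ is the module $L(\lambda)$ of \S\ref{subsec:kac}, where $\lambda_j=C_{ji}$.

\item\label{L:braiding} The braiding of $L$ in \eqref{eq:split} is the $\bq$-braiding, and $\Vt\simeq L\oplus\widetilde U$.
\end{enumerate}
\end{prop}

\begin{proof}
\ref{L:module} Let $M$ be the span of the words $w=x_{j_1}\cdots x_{j_n}x_i$ with $j_l\in J$. Put $C_j(w)=C_{jj_1}+\dots+C_{jj_n}+C_{ji}$. On $M$, formula \eqref{eq:ad} gives $\ad x_j=0$ and
\begin{equation}\label{eq:e}
e_jw=-\frac{\epsilon_j}{2}\sum_{w=w'w'',\ w''\ne\emptyset}C_j(w'')\,(g_jw')\,x_j\,w''.
\end{equation}
Define $h_jw=C_j(w)w$. Define $f_j(x_jw)=2w$, and let $f_j$ kill the words that do not begin with $x_j$. Separating the term with $w'$ empty in \eqref{eq:e}, we find
\[
f_ke_j=q_{jk}e_jf_k-\delta_{jk}\epsilon_jh_j,
\]
that is, $[e_j,f_k]=\delta_{jk}h_j$. The other relations \eqref{eq:chevalley} are clear.

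So $M$ is a $\widetilde\g$-module. As the $f_j$ kill $x_i$, the submodule generated by $x_i$ is $L_i$. Any non-zero element of $M$ is sent to a non-zero multiple of $x_i$ by the product of $f_j$'s that erases one of its longest words. Hence $L_i$ is simple.

\ref{L:braiding} The words $z$ in the letters $x_j$, $j\in J$, span a braided Hopf subalgebra of $T^c(V)$. As the interactions are weak, $z*w=(g_zw)*z$ for every word $w$ in the $x_h$, $h\in I$: each shuffle has the same coefficient on both sides. Therefore
\[
(\ad z)w=\sum z^{(1)}*(g_{z^{(2)}}w)*\mathcal S(z^{(2)})=\sum z^{(1)}*\mathcal S(z^{(2)})*w=\varepsilon(z)w.
\]
The coaction of $L_i$ is the restriction of the map $w\mapsto\sum_{w''\ne\emptyset}w'g_{w''}\ot w''$ on $M$. So only the terms with $w'$ empty contribute to the braiding of $L$, which is thus the $\bq$-braiding. There are no edges between $L$ and $\widetilde U$, so the last claim follows from \eqref{eq:split} and the uniqueness in Lemma \ref{lem:model}.
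\end{proof}

\begin{prop}\label{prop:blocks}
$\GK\toba(U)<\infty$ if and only if $J$ is finite and $C$ is a Cartan matrix of finite type whose rows indexed by $J_-$ are even. In this case $\GK\toba(U)$ is at most the number of roots of $C$.
\end{prop}

\begin{proof}
Assume that $\GK\toba(U)<\infty$, and for the moment that $J$ is finite. The quotient $A$ of $\toba(U)$ by the ideal generated by the $x_j$ is a Hopf superalgebra generated by the primitive elements $y_j$. By the Milnor-Moore theorem, it is the enveloping algebra of the Lie superalgebra $\mathfrak m$ that they generate. If $\mathfrak m$ were infinite-dimensional, it would be non-zero in every positive degree. By the PBW theorem, $\dim A^n$ would then be at least the number of partitions of $n$ into distinct parts. So $\dim\mathfrak m<\infty$.

Given $\lambda\in\ku^J$, adjoin to $U$ an auxiliary point $i$ with weak interactions and $C_{ji}=\lambda_j$. Proposition \ref{prop:L} shows that $A$ acts on $L(\lambda)$, with $y_j$ acting as $e_j$. The annihilator of $\bigoplus_\lambda L(\lambda)$ in $\widetilde\g$ is graded and meets the span of the $h_j$ trivially. Hence $\mathfrak n$ is a quotient of $\mathfrak m$, and \ref{K1} gives the claim on $C$.

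Moreover, the $e_j$ for $j\in J_+$ and the $[e_j,e_j]$ for $j\in J_-$ are linearly independent even elements of $\mathfrak n$. So $|J|\le\GK A\le\GK\toba(U)$. Applied to finite subsets, this bound excludes an infinite $J$.

Conversely, choose $d_j\in\N$ such that $b_{jk}=d_jC_{jk}$ is symmetric. For $t\in\ku^\times$ define $\phi_t\in\operatorname{GL}(U)$ by
\[
\phi_tx_k=tx_k,\qquad \phi_ty_k=t^{-1}y_k+\frac{\epsilon_k}{2d_k}x_k.
\]
Let $U_t$ be the braided vector space in which $g_j$ acts on $V_k$ by $q_{jk}\phi_t^{b_{jk}}$. Then $U_1=U$, since $\epsilon_kb_{jk}/2d_k=a_{jk}$.

If $t\notin\G_\infty$, then $\phi_t$ has eigenvectors $v_k^\pm\in V_k$ with eigenvalues $t^{\pm1}$, so $U_t$ is of diagonal type. The label of $v_j^\pm$ is $\epsilon_jt^{\pm2d_j}$. There is no edge between any $v_j^+$ and $v_k^-$, and the edge between $v_j^\pm$ and $v_k^\pm$ is
\[
t^{\pm2b_{jk}}=(\epsilon_jt^{\pm2d_j})^{C_{jk}}.
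\]
So $U_t$ is of Cartan type $C\oplus C$. By \ref{D1} and \ref{D2}, the Hilbert series of $\toba(U_t)$ is $\prod_\beta(1-z^{\operatorname{ht}\beta})^{-2}$, where $\beta$ runs over the positive roots of $C$. The entries of each quantum symmetrizer are Laurent polynomials in $t$, so its rank at $t=1$ is at most its generic rank. Hence this series bounds that of $\toba(U)$ coefficientwise.
\end{proof}

\subsection{Interactions in infinite rank}

\begin{prop}\label{prop:weak}
Assume \eqref{eq:class}. If $\GK\toba(V)<\infty$, then all interactions with blocks are weak.
\end{prop}

\begin{proof}
Suppose that $j\in J$ and $\qt_{ij}\ne1$. We work in the diagram of $\Vt$, whose Nichols algebra has finite $\GK$ by Lemma \ref{lem:model}. Since $x_j$ is not isolated, $\epsilon_j=-1$. By \ref{M1} there is a vertex of degree $2\alpha_j$. It has label $1$, so it is isolated, and thus $\qt_{ij}=-1$.

By Proposition \ref{prop:twins}, the component $\cZ$ of the twins $x_j,y_j$ is the double of $T_7$. Let $v_1=x_i,v_2,\dots$ be its other vertices, in order. No two of them are twins, so none belongs to a block. Let $v_1,\dots,v_n$, with $1\le n\le\infty$, be the longest initial segment lying in $V$. Let $Z\subseteq I$ consist of $j$ and the corresponding points. Then $\qt_{rs}=1$ for $r\in Z$ and $s\notin Z$.

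\setcounter{paso}{0}
\begin{paso}
$Z=I$.
\end{paso}

Call a vertex \emph{mixed} if its degree is $\alpha_r+\delta$, with $r\in Z$ and $\delta\ne0$ supported outside $Z$. Among $x_j,y_j,v_1,\dots,v_n$, such a vertex has the same neighbours as $x_r$. So it must be $v_{n+1}$, and this forces $r=j$ and $n=1$. In particular there is at most one mixed vertex, and its label is $-1$.

If $Z\ne I$, then some $h\notin Z$ is joined to $Z$, and \ref{M2} gives a mixed vertex. Hence $Z=\{j,i\}$, and $h$ is joined to $j$. By \ref{M2} again, $h$ is a point and no other index outside $Z$ is joined to $Z$. The mixed vertex has label $-q_{hh}$, so $q_{hh}=1$ and $x_h$ is isolated in $\Vt$.

By \eqref{eq:class}, some $k\notin\{j,i,h\}$ is joined to $h$. As $\qt_{hk}=1$, this $k$ is a block with $a_{hk}\ne0$, and it is not joined to $j$. All interactions in $V_{\{j,k,h\}}$ are weak, and $e_ke_jx_h\ne0$ by \eqref{eq:e}. By Proposition \ref{prop:L}\,\ref{L:braiding}, there is a second mixed vertex, of degree $\alpha_j+\alpha_h+\alpha_k$. This is a contradiction.

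\begin{paso}
The case $Z=I$ is impossible.
\end{paso}

Number $I=\N_0$ along the path, with $j=0$. Now $\cZ$ is the diagram of the braided vector space $V^0$ obtained from $V$ by replacing all $a_{m0}$, including $a_{00}$, by $0$. A vertex outside $\cZ$ is not joined to any $x_m$, so its degree $\beta$ satisfies $\beta_{m-1}\equiv\beta_{m+1}\pmod2$ for all $m\ge1$. As $\beta$ has finite support, all $\beta_m$ are even. Thus $H_V/H_{V^0}$ is a series in the squares of the variables.

Let $r\notin F$. By \eqref{eq:split}, the Hilbert series of $(\ad\toba(V_F))(V_r)$ is the part of $H_{V_F\oplus V_r}/H_{V_F}$ of degree one in the variable $r$. Therefore
\begin{equation}\label{eq:same}
(\ad\toba(V_F))(V_r)\text{ has the same Hilbert series for }V\text{ and for }V^0.
\end{equation}
We use this three times, after twisting so that $q_{10}=q_{21}=-1$ and $q_{01}=q_{12}=q_{02}=q_{20}=1$.

First, $(\ad x_2)(V_0)$ vanishes for $V^0$, hence for $V$. So $a_{20}=0$.

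Second, for $v\in V_0$, formula \eqref{eq:ad} gives successively
\begin{align*}
(\ad x_1)v&=x_1\,(1-g_1)v,\\
(\ad x_2)(\ad x_1)v&=2\,x_2x_1\,(1-g_1)v,\\
(\ad x_1)(\ad x_2)(\ad x_1)v&=2\,x_1x_2x_1\,(1-g_1^2)v.
\end{align*}
Since $x_1*x_1=0$, the last elements span the component of degree $\alpha_0+2\alpha_1+\alpha_2$ of $(\ad\toba(V_1\oplus V_2))(V_0)$. They vanish for $V^0$, hence for $V$. So $a_{10}=0$, and $g_1=-\id$ on $V_0$.

Third, for $u\in T^c(V_0)$ and $v\in V_0$, formula \eqref{eq:ad} now reads
\[
(\ad v)(u\,x_1)=(v*u+(g_0u)*v)\,x_1.
\]
With $x=x_0$, $y=y_0$ and \eqref{eq:superjordan}, we get $(\ad y)^2x_1=2(x*y)\,x_1$ and
\[
(\ad x)(\ad y)^2x_1=2(x*y*x)\,x_1=2(x*xx)\,x_1=2\,xxx\,x_1\ne0.
\]
For $V^0$ the Nichols algebra of $V_0$ is $\Lambda V_0$, which is zero in degree $3$. This contradicts \eqref{eq:same}.
\end{proof}

\subsection{The classification}

\begin{definition}\label{def:permissible}
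Assume \eqref{eq:class}. The graph $\D$ is \emph{permissible} if it satisfies the following conditions.
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item\label{P:a} $J$ is finite, and $\qt_{ij}=1$, $\ghost_{ij}\in\N_0$ for all $j\in J$ and $i\in I-\{j\}$.

\item\label{P:b} $C$ is a Cartan matrix of finite type.

\item\label{P:c} Each $X\in\mathcal X$ contains exactly one point $i$ joined to a block, and one of the following holds.
\begin{enumerate}[leftmargin=*,label=\rm(c\arabic*),ref=\rm(c\arabic*)]
\item\label{c1} $X=\{i\}$ and $q_{ii}=\pm1$.

\item\label{c2} $X$ is in Table \ref{tab:twins}, with $i$ black. The point $i$ is joined to a single block $j$. Moreover $j\in J_+$, $\ghost_{ij}=1$, and the component of $j$ in $C$ has type $A_1$.

\item\label{c3} $X$ is $\bl{-1}\ed{-1}\wh{-1}$. The point $i$ is joined to a single block $j$, and $j\in J_+$. Either $\ghost_{ij}=2$ and the component of $j$ in $C$ has type $A_1$, or $\ghost_{ij}=1$ and it has type $A_2$.
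\end{enumerate}

\item\label{P:d} Only finitely many $X\in\mathcal X$ are of the following kinds: a point labelled $1$; a point labelled $-1$ joined to a component of $C$ that meets $J_-$; the diagram $T_2$ with $r\notin\G_\infty$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:admissible}
The \emph{admissible} graphs of \cite[Definition 5.2]{AAH2} are exactly the permissible graphs in which no two blocks are joined and $T_5$ does not occur. Indeed, under these two restrictions \ref{P:c} reproduces the connections in Tables 3 and 4 of that paper, its infinite chain and its uniqueness conditions, while \ref{P:d} refers to its Table 3.
\end{remark}

\begin{theorem}\label{thm:main}
For $V$ satisfying \eqref{eq:class}, the following are equivalent:
\begin{enumerate}[leftmargin=*,label=\rm(\Roman*)]
\item\label{I} $\GK\toba(V)<\infty$;
\item\label{II} $\D$ is permissible.
\end{enumerate}
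\end{theorem}

\begin{proof}
We first show that \ref{I} implies \ref{P:a} and \ref{P:b}. By Proposition \ref{prop:weak} we are in the setting of \S\ref{subsec:weak}. Proposition \ref{prop:blocks} then gives everything except the condition on $\ghost_{ij}$ when $i$ is a point. By Proposition \ref{prop:L} and \ref{K2}, that condition means $\dim L_i<\infty$.

If $\dim L_i=\infty$, then $L_i$ contains a homogeneous $z_n\ne0$ of each length $n\ge1$. Since $L$ is of diagonal type, the products $z_{n_1}*\dots*z_{n_k}$ with $n_1<\dots<n_k$ are linearly independent in $\toba(L)$. So $\dim\toba^n(U\oplus V_i)$ is at least the number of partitions of $n$ into distinct parts, contradicting \ref{I}.

\medbreak
Thus we may assume \ref{P:a} and \ref{P:b} for both implications. Then $\GK\toba(U)<\infty$, all $L_i$ are finite-dimensional, and \eqref{eq:split} gives
\begin{equation}\label{eq:bounds}
\GK\toba(L)\le\GK\toba(V)\le\GK\toba(L)+\GK\toba(U).
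\end{equation}
It remains to prove that $\GK\toba(L)<\infty$ if and only if \ref{P:c} and \ref{P:d} hold.

Choose a homogeneous basis of $L$, and declare the $x_i$ even. By Proposition \ref{prop:L}, a vertex in $L_i$ has label $q_{ii}$ if it is even and $-q_{ii}$ if it is odd. The edge between vertices in $L_i$ and $L_h$ is $\qt_{ih}$, also when $i=h$. In particular, two vertices of the same parity in $L_i$ are twins. Put $L_X=\bigoplus_{i\in X}L_i$. By \ref{D1},
\[
\GK\toba(L)=\sum_{X\in\mathcal X}\GK\toba(L_X).
\]

Each $L_i$ is a tensor product of simple modules over the summands of $\g$. The non-trivial factors correspond to the components of $C$ joined to $i$. So $L_i$ is purely even if and only if none of these components meets $J_-$. The only non-trivial factors of dimension at most $3$ are the $\mathfrak{sl}_2$-modules of dimensions $2$ and $3$, the two $\mathfrak{sl}_3$-modules of dimension $3$, and the $\mathfrak{osp}(1|2)$-module of dimension $3$. Hence:
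\begin{itemize}[leftmargin=*]
\item the conditions on blocks in \ref{c2} say that $\dim L_i=2$, and then $L_i$ is purely even;
\item those in \ref{c3} say that $L_i$ is purely even of dimension $3$;
\item $L_i$ contains twins whenever $i$ is joined to a block.
\end{itemize}

Let $X\in\mathcal X$. By \eqref{eq:class}, some $i\in X$ is joined to a block. If $X$ is as in \ref{c1}, then $L_X$ consists of finitely many isolated vertices labelled $\pm1$. So $\GK\toba(L_X)$ is finite, and it is zero exactly when $q_{ii}=-1$ and $L_i$ is purely even.

Otherwise the diagram of $L_X$ is connected and contains twins. By Proposition \ref{prop:twins}, $\GK\toba(L_X)<\infty$ if and only if it is the double of an entry of Table \ref{tab:twins}. In such a double, consider two vertices whose labels agree up to sign and which have the same edges to all other vertices. They are the two copies of the black vertex, unless the diagram is $D_4$ with all labels $-1$, where any two leaves qualify.

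So there are just two ways for $L_X$ to be a double. Either one $L_i$ consists of the two copies of the black vertex, or one $L_i$ consists of the three leaves of $D_4$; in both cases all other $L_h$, $h\in X$, are one-dimensional. These are \ref{c2} and \ref{c3}. By Proposition \ref{prop:twins} again, $\GK\toba(L_X)$ is then positive exactly for $T_2$ with $r\notin\G_\infty$.

Therefore \ref{P:c} says that every $\GK\toba(L_X)$ is finite, and \ref{P:d} says that almost all of them are zero.
\end{proof}

By Remark \ref{rem:admissible}, we recover the valid part of \cite[Theorem 5.5]{AAH2}.

\begin{coro}\label{cor:original}
Assume \eqref{eq:class}. If $\D$ is admissible, then $\GK\toba(V)<\infty$. Conversely, if $\GK\toba(V)<\infty$, then $\D$ is admissible unless two blocks are joined or some $X\in\mathcal X$ is $T_5$. \qed
\end{coro}

\subsection{Examples}
Both exceptions occur. Below $I=\N$; the $q_{ih}$ that are not mentioned are $1$, and the $a_{ij}$ that are not mentioned are $0$.

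\begin{example}\label{exa:A2}
Let $J=J_+=\{1,2\}$, with $a_{11}=a_{22}=1$ and $a_{12}=a_{21}=-\frac12$. For $i\ge3$, let $q_{ii}=-1$ and $a_{i1}=-\frac12$. The two blocks are joined, so $\D$ is not admissible.

Here $C$ has type $A_2$, and $U$ is the value at $t=1$ of the family in which $g_j$ acts on $V_k$ by
\[
\begin{pmatrix}t&1/2\\0&t^{-1}\end{pmatrix}^{C_{jk}}.
\]
The generic member is of Cartan type $A_2\times A_2$, so $\GK\toba(U)\le6$. By \eqref{eq:e}, $L_i$ is spanned by the words $x_i$, $x_1x_i$ and $x_2x_1x_i$. All vertices of $L$ are isolated and labelled $-1$, so $\GK\toba(V)\le6$ by \eqref{eq:bounds}.
\end{example}

\begin{example}\label{exa:missing}
Let $J=J_+=\{1\}$, with $a_{11}=1$. Let $q_{ii}=-1$ and $a_{i1}=-\frac12$ for $i\ne1,3$, and let $q_{23}=\omega^2$, $q_{33}=-\omega^2$. The component $\{2,3\}$ is $T_5$, so $\D$ is not admissible.

The diagram of $L$ consists of isolated vertices labelled $-1$ and the first of the diagrams
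\[
\wh{-1}\ed{\omega^2}\wh{-\omega^2}\ed{\omega^2}\wh{-1},\qquad\qquad
\wh{-1}\ed{\omega}\wh{-1}\ed{\omega}\wh{-1}.
\]
Reflections at both ends turn it into the second one, which is the double of the entry $T_4$ already present in \cite{AAH2}. Thus $\GK\toba(L)=0$ and $\GK\toba(V)\le2$.
\end{example}

The subspaces $V_{\{1,2\}}$ in Example \ref{exa:A2} and $V_{\{1,2,3\}}$ in Example \ref{exa:missing} show that the finite rank list in the arXiv version of \cite{AAH1} is incomplete as well. We do not attempt to complete it here, since interactions that are not weak do occur in finite rank.

\begin{thebibliography}{CGST}

\bibitem[AA]{AA} N. Andruskiewitsch and I. Angiono, \emph{On finite dimensional Nichols algebras of diagonal type}, Bull. Math. Sci. \textbf{7} (2017), 353--573.

\bibitem[AAH1]{AAH1} N. Andruskiewitsch, I. Angiono and I. Heckenberger, \emph{On finite GK-dimensional Nichols algebras over abelian groups}, Mem. Amer. Math. Soc. \textbf{271} (2021), no. 1329; arXiv:1606.02521.

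\bibitem[AAH2]{AAH2} N. Andruskiewitsch, I. Angiono and I. Heckenberger, \emph{On Nichols algebras of infinite rank with finite Gelfand-Kirillov dimension}, arXiv:1805.12000.

\bibitem[AP]{AP} N. Andruskiewitsch and H. Pe\~na Pollastri, \emph{On the restricted Jordan plane in odd characteristic}, J. Algebra Appl. \textbf{20} (2021), 2140012.

\bibitem[AG]{AG} I. Angiono and A. Garc\'ia Iglesias, \emph{Finite GK-dimensional Nichols algebras of diagonal type and finite root systems}, Indiana Univ. Math. J.; arXiv:2212.08169.

\bibitem[CGST]{CGST} E. Celeghini, R. Giachetti, E. Sorace and M. Tarlini, \emph{The three-dimensional Euclidean quantum group $E(3)_q$ and its $R$-matrix}, J. Math. Phys. \textbf{32} (1991), 1159--1165.

\bibitem[CH]{CH} M. Cuntz and I. Heckenberger, \emph{Finite Weyl groupoids of rank three}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1369--1393.

\bibitem[G]{G} M. Gra\~na, \emph{A freeness theorem for Nichols algebras}, J. Algebra \textbf{231} (2000), 235--257.

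\bibitem[GH]{GH} M. Gra\~na and I. Heckenberger, \emph{On a factorization of graded Hopf algebras using Lyndon words}, arXiv:math/0608678.

\bibitem[H1]{H1} I. Heckenberger, \emph{The Weyl groupoid of a Nichols algebra of diagonal type}, Invent. Math. \textbf{164} (2006), 175--188.

\bibitem[H2]{H2} I. Heckenberger, \emph{Classification of arithmetic root systems}, Adv. Math. \textbf{220} (2009), 59--124; arXiv:math/0605795.

\bibitem[HS]{HS} I. Heckenberger and H.-J. Schneider, \emph{Yetter-Drinfeld modules over bosonizations of dually paired Hopf algebras}, Adv. Math. \textbf{244} (2013), 354--394.

\bibitem[K1]{K1} V. G. Kac, \emph{Lie superalgebras}, Adv. Math. \textbf{26} (1977), 8--96.

\bibitem[K2]{K2} V. G. Kac, \emph{Infinite-dimensional algebras, Dedekind's $\eta$-function, classical M\"obius function and the very strange formula}, Adv. Math. \textbf{30} (1978), 85--136.

\bibitem[R]{R} M. Rosso, \emph{Quantum groups and quantum shuffles}, Invent. Math. \textbf{133} (1998), 399--416.

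\end{thebibliography}

\end{document}
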